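\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}

\begin{document}

\title{Generic Riemann surfaces for integer counting processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The probability of an integer counting process is a contour integral on the Riemann surface defined by the characteristic equation of its generator. We determine the topology and the ramification of this surface for generic rates, on any graph of transitions and with any increments. The surface is connected, and its genus and number of exceptional points are read from a polygon built from the cycles of the graph. For the current of an exclusion process on a ring, we compute the polygon for all numbers of sites and particles. This proves Prolhac's conjecture that the degree of the characteristic polynomial counts aperiodic necklaces, for hopping in one or both directions.
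\end{abstract}

\section{Introduction}

An integer counting process $Q_t$ adds a prescribed integer at each transition of a Markov process. Its statistics are governed by a deformation $M(g)$ of the Markov matrix. Prolhac \cite{P1} showed that the probability of $Q_t$ at finite time is a contour integral on the compact Riemann surface $\R$ of the curve $\det(\lambda I-M(g))=0$.

To use this formula one needs to know $\R$, and the description given in \cite{P1} rests on two unproved statements. The first is that generic rates give a non-singular curve, whose genus can be read from the Newton polygon. The location of the poles of the integrand also relies on genericity. Similar assumptions are made for a single current in \cite{P2}, where it is noted that proving them may not be easy.

The second statement concerns the main example, the exclusion process with $N$ particles on a ring of $L$ sites. From computations up to $L=14$, it is conjectured in \cite{P1} that for generic rates the degree in $g$ of the characteristic polynomial is
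\begin{equation}\label{Lambda}
\Lambda=\frac1L\sum_{d\,|\gcd(L,N)}\mu(d)\binom{L/d}{N/d}\;,
\end{equation}
with $\mu$ the M\"obius function. This is the number of aperiodic necklaces. The formulas of \cite{P1} for the genus depend on this degree. The conjecture cannot be proved by specializing to the totally asymmetric simple exclusion process (TASEP), where all rates are equal. Vanishing sums of roots of unity lower the degree there, for instance from $66$ to $65$ when $L=12$, $N=5$ \cite{P1}.

For TASEP itself, the surface has been studied by Bethe ansatz in \cite{P3,IM}. For generic parameters, the closest work is that of Faust and Liu \cite{FL} on irreducibility of Bloch varieties of periodic graph operators. The sum (\ref{Lambda}) also appears for Grassmannians, in connection with quantum cohomology \cite{KS}. To our knowledge, neither of the two statements above has been proved before.

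In this paper we prove both. Section~\ref{sec general} treats an arbitrary counting process. We show that $\R$ is connected, compute its genus and the number of exceptional points, and locate the poles of the integrand. In section~\ref{sec uni} we prove the conjecture for unidirectional hopping and all $L$, $N$. This is the main part of the paper. It combines a Macdonald difference operator, an exact recursion on the number of particles, and an expansion property of the graph of the dynamics. Bidirectional hopping is treated in section~\ref{sec bi}.

\section{Riemann surface of a counting process with generic rates}
\label{sec general}

In this section the graph of transitions and the increments are arbitrary but fixed, and only the rates vary.

\subsection{Probability of an integer counting process}

Consider an ergodic Markov process on a finite set $\Omega$. Each allowed transition $C\to C'$ has a rate $w_{C\to C'}>0$ and an increment $\delta Q_{C\to C'}\in\Z$. The matrix $M(g)$ is obtained from the Markov matrix $M$ by multiplying each entry $\langle C'|M|C\rangle$, $C'\neq C$, by $g^{\delta Q_{C\to C'}}$. We write $P(\lambda,g)=\det(\lambda I-M(g))$ and $\C^*=\C\setminus\{0\}$. The formula of \cite{P1} for the initial distribution $P_0$ is
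\begin{equation}\label{contour}
\mathbb{P}(Q_t=Q)=\oint_\Gamma\frac{\rmd g}{2\rmi\pi}\,\frac{\mathcal N\,\rme^{t\lambda}}{g^{Q+1}}\;.
\end{equation}
Here $\Gamma$ is the lift to $\R$ of a loop around $g=0$, and $\mathcal N=\sum_C\langle C|\Pi_\lambda|P_0\rangle$, with $\Pi_\lambda$ the spectral projector of $M(g)$ for the eigenvalue $\lambda$.

A \emph{packing} $\sigma$ is a family, possibly empty, of pairwise disjoint directed cycles in the graph of allowed transitions. Let $|\sigma|$ be the number of states it covers and $\delta(\sigma)$ the sum of its increments. Let $d_+$ and $d_-$ be the largest and smallest values of $\delta(\sigma)$. We assume $d_+>d_-$, since otherwise $P$ does not depend on $g$. Define the polygon
\begin{equation}\label{polygon}
\mathcal P=\text{convex hull of }\{(j,\delta(\sigma)):\ \sigma\text{ a packing},\ 0\le j\le|\Omega|-|\sigma|\}\;.
\end{equation}
A property holds for \emph{generic} rates if it holds outside the zero set of a non-zero polynomial in the rates.

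\begin{theorem}\label{thm general}
For generic rates, the extreme powers of $g$ in $P$ are $d_\pm$, and:
\begin{enumerate}
\item[(i)] The curve $P=0$ is non-singular in $\C\times\C^*$, and $\R$ is connected.
\item[(ii)] The genus $\mathrm g$ of $\R$ is the number of integer points in the interior of $\mathcal P$.
\item[(iii)] The matrix $M(g)$ has distinct eigenvalues for all $g\in\C^*$ except exactly
\begin{equation}\label{X}
X=2\,\mathrm{area}(\mathcal P)-(d_+-d_-)
\end{equation}
values. At each of these, a single eigenvalue is multiple. It is double and has a Jordan block of size two.
\item[(iv)] For every initial distribution, $\mathcal N\,\rmd g$ has no pole with $g\in\C^*$. The contour $\Gamma$ in (\ref{contour}) can thus be moved freely in that region.
\end{enumerate}
\end{theorem}

The rest of the section proves this theorem.

\subsection{Matrices with independent entries}

The diagonal of $M$ is fixed by the rates, and we first remove this constraint. Let $\mathbb A$ be the space of complex matrices $A$ with arbitrary diagonal, with non-zero entries at the allowed transitions, and with zero entries elsewhere. Define $A(g)$ and $P$ as for $M$.

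The conclusions of the theorem are invariant under $A\to DAD^{-1}+cI$ with $D$ diagonal. By the Perron--Frobenius theorem, every real $A\in\mathbb A$ with positive entries at the allowed transitions is obtained in this way from a Markov matrix. Hence a non-zero polynomial on $\mathbb A$, evaluated at $DMD^{-1}+cI$, is a non-zero polynomial in the rates for some fixed $D$ and $c$. It is therefore enough to prove the theorem for generic $A\in\mathbb A$.

\subsection{Absence of singular points}

Let $f=\det A$, seen as a polynomial in the free entries of $A$. Every free entry occurs in $f$, since every transition lies on a cycle.

The polynomial $f$ is irreducible, a fact that goes back to Frobenius. Indeed, $f$ is homogeneous of degree one in each row and in each column. In a factorization, the entries of a row or column thus all belong to the same factor. The entry for $C\to C'$ links the diagonal entries at $C$ and $C'$. Since the graph is connected, all entries belong to one factor.

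The singular locus of $\{f=0\}$ has codimension at least three in the space of all values of the free entries. This is a consequence of a theorem of Bath, Musta\c t\u a and Walther on irreducible square-free polynomials \cite{BMW}, and we recall the short argument. Suppose that it has a component $Z$ of codimension at most two. For any entry $x$, write $f=xf_1+f_0$ with $f_0$, $f_1$ independent of $x$. These two polynomials are coprime and vanish on $Z$. So $Z$ is a component of $\{f_0=f_1=0\}$, and is invariant under translations of $x$. As this holds for every $x$, the set $Z$ is the whole space, which is absurd.

For fixed $(\lambda,g)\in\C\times\C^*$, the map $A\mapsto A(g)-\lambda I$ is an automorphism of $\mathbb A$. The singular locus of the hypersurface $\{P=0\}\subset\mathbb A\times\C\times\C^*$ has therefore codimension at least three, and its projection to $\mathbb A$ is not dense. By generic smoothness of the projection on the remaining part, $P$, $\partial_\lambda P$ and $\partial_gP$ have no common zero in $\C\times\C^*$ for generic $A$.

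\subsection{Newton polygon and genus}

Expanding the determinant over permutations gives
\begin{equation}\label{expansion}
P(\lambda,g)=\sum_\sigma\pm\,g^{\delta(\sigma)}\prod_{(C\to C')\in\sigma}A_{C',C}\;\prod_{C\notin\sigma}(\lambda-A_{C,C})\;.
\end{equation}
Each monomial in the entries of $A$ occurs at most once, with a single monomial $\lambda^jg^k$. No cancellation is possible, and the Newton polygon of $P$ is $\mathcal P$ for generic $A$.

The terms of $P$ on an edge of $\mathcal P$ form, up to a monomial, a polynomial in one variable $y$ with non-zero constant term. Suppose that its discriminant vanishes for all $A$. By Gauss's lemma, it is then divisible by the square of a polynomial in $(A,y)$ that depends on $y$. This factor cannot depend on $A$, because $P$ has degree at most one in each entry. The edge polynomial thus vanishes at some $y_0\neq0$ for all $A$. This is impossible, as distinct powers of $y$ multiply distinct monomials of $A$. Hence the edge polynomials generically have simple roots.

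We now use Khovanskii's theorem \cite{K}. Let a Laurent polynomial have a two-dimensional Newton polygon, a non-singular zero set in $(\C^*)^2$, and edge polynomials with simple roots. Then its Riemann surface is connected, and its genus is the number of interior integer points of the polygon. Moreover, each edge contributes as many points outside $(\C^*)^2$ as its lattice length. This proves (i) and (ii).

\subsection{Ramification for the variable $g$}

For fixed non-diagonal entries, only finitely many diagonals give a prescribed characteristic polynomial \cite{F}. Indeed, the leading terms of the equations are the elementary symmetric functions of the diagonal entries, whose only common zero is the origin. The matrices of $\mathbb A$ with at most $|\Omega|-2$ distinct eigenvalues thus form a set of codimension at least two. For generic $A$, the one-parameter family $A(g)$ avoids this set.

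So each $A(g)$ has at most one multiple eigenvalue, which is double. At such a point $\partial_\lambda P=0$, hence $\partial_gP\neq0$, and the point is ramified twice for $g$. The adjugate of $\lambda I-A(g)$ is non-zero there, because $\partial_gP\neq0$. The eigenspace is thus a line, and there is a Jordan block.

Let $b$ be the lattice perimeter of $\mathcal P$. Its only vertical edge lies at $j=0$ and has length $d_+-d_-$. The other edges give the $b'=b-(d_+-d_-)$ points of $\R$ with $g=0$ or $g=\infty$. The Riemann--Hurwitz formula for $g$ reads
\[
2\mathrm g-2=-2|\Omega|+X+(2|\Omega|-b')\;.
\]
Together with Pick's formula $2\,\mathrm{area}(\mathcal P)=2\mathrm g-2+b$, this proves (iii).

\subsection{Pole structure}

At a simple eigenvalue, $\Pi_\lambda=\mathrm{adj}(\lambda I-M(g))/\partial_\lambda P$. Therefore
\begin{equation}
\mathcal N\,\rmd g=\sum_{C\in\Omega}\langle C|\,\mathrm{adj}(\lambda I-M(g))\,|P_0\rangle\;\frac{\rmd g}{\partial_\lambda P}\;.
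\end{equation}
On the curve, $\rmd g/\partial_\lambda P=-\rmd\lambda/\partial_gP$. By (i), one of the two denominators is non-zero at each point with $g\in\C^*$. This proves (iv).

\section{Current for the unidirectional exclusion process}
\label{sec uni}

In this section we compute $\mathcal P$ for particles hopping forward on a ring. By Theorem~\ref{thm general}, this is a question about disjoint cycles in the graph of the dynamics.

\subsection{Definition of the model}

The states are the $|\Omega|=\binom LN$ sets of $N$ sites on a ring of $L$ sites, with $1\le N\le L-1$. A particle may hop to the next site if it is empty, at a rate that may depend on the whole state. The process $Q_t$ counts the hops from site $L$ to site $1$.

We call \emph{class} of a state the sum of the positions modulo $L$. Each hop raises the class by one. A packing $\sigma$ thus contains $\delta(\sigma)$ states of each class, and $|\sigma|=L\,\delta(\sigma)$.

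\begin{theorem}\label{thm degree}
For all $L$ and $N$, the largest packing covers exactly $L\Lambda$ states, with $\Lambda$ given by (\ref{Lambda}). Hence $d_+=\Lambda$.
\end{theorem}

\subsection{Levels and cuts}

Put $m=N$ and $n=L-N$. Let $\mathcal G(n,m)$ be the directed graph with vertices
\[
x\in\Z^m,\qquad x_1\le\dots\le x_m\le x_1+n\;,
\]
and with an edge for each allowed increase of one coordinate by one. The \emph{level} $V_s$ is the set of vertices with $\sum_jx_j=s$.

There are two ways to read this graph. First, the positions $x_j+j$ modulo $L$ identify each level with one class of states, and the edges with the hops. Second, the positions $x_j$ modulo $n$ identify $V_s$ with the multisets of $m$ particles on $\Z/n\Z$ whose positions sum to $s$ modulo $n$. An edge then moves one particle forward, without exclusion. Both identifications are bijective, because relabelling the particles cyclically changes the sum by $L$ and by $n$ respectively.

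A \emph{cut} is a finite set of vertices that meets every doubly infinite directed path. Let $F(n,m)$ be the smallest size of a cut.

\begin{lemma}\label{lem cut}
One has $d_+=F(n,m)$. In particular $F(n,m)=F(m,n)$.
\end{lemma}

\begin{proof}
A packing $\sigma$ lifts to $\delta(\sigma)$ disjoint doubly infinite paths, so $d_+\le F$.

Conversely, Menger's theorem \cite{S} gives $F$ disjoint paths between any two levels. If the paths are long enough, they occupy the same set of states at two levels $s$ and $s+rL$. Between these levels, each state is entered as often as it is left, and at most $r$ times. Divide the number of uses of each hop by $r$, and complete the diagonal to get a doubly stochastic matrix. Its non-diagonal entries sum to $LF$. By Birkhoff's theorem \cite{S} it is an average of permutation matrices, one of which moves at least $LF$ states along allowed hops. This is a packing with $\delta(\sigma)\ge F$.

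The symmetry follows by exchanging particles and holes and reflecting the ring.
\end{proof}

Write $D(a,b)=a(a+1)\cdots(a+b-1)/b!$, which for integer $a$ counts multisets of $b$ particles on $a$ sites. Then (\ref{Lambda}) becomes
\begin{equation}\label{Lambda nm}
\Lambda(n,m)=\frac1n\sum_{d\,|\gcd(n,m)}\mu(d)\,D(n/d,m/d)=\Lambda(m,n)\;.
\end{equation}
The size of $V_s$ is the coefficient of $z^m$ in $\frac1n\sum_{\eta^n=1}\eta^{-s}\prod_{i=1}^n(1-\eta^iz)^{-1}$. For $\eta$ of order $d$, the product equals $(1-z^d)^{-n/d}$. The sum of $\eta^{-s}$ over all $\eta$ of order $d$ is $\sum_{r|\gcd(d,s)}r\,\mu(d/r)$. This gives
\begin{equation}\label{levels}
|V_s|=\sum_{r\,|\gcd(s,n,m)}\Lambda(n/r,m/r)\;.
\end{equation}
The smallest level has size $\Lambda(n,m)$, attained at $s=1$. Since a level is a cut, $F(n,m)\le\Lambda(n,m)$.

\subsection{Degree of the characteristic polynomial}

The reverse inequality follows from three propositions, proved in the next three subsections.

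\begin{proposition}\label{prop A}
If $\gcd(n,m)$ is $1$ or a prime power, then $F(n,m)=\Lambda(n,m)$.
\end{proposition}

\begin{proposition}\label{prop B}
Let $n\ge2$, and suppose that every prime factor of $n$ divides $m$. If $F(n,j)=\Lambda(n,j)$ for $1\le j<m$, then $F(n,m)=\Lambda(n,m)$.
\end{proposition}

\begin{proposition}\label{prop C}
If $30\le m\le n$ and $n\ge42$, then $F(n,m)=\Lambda(n,m)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm degree}]
Take a counterexample with $n+m$ minimal. By symmetry, assume $m\le n$. By Proposition~\ref{prop A}, $n$ and $m$ share at least two prime factors. By Proposition~\ref{prop B} and symmetry, each of them has a prime factor that does not divide the other. So each has at least three prime factors, and at least four primes are involved. It follows that $m\ge2\cdot3\cdot5=30$ and $n\ge2\cdot3\cdot7=42$, which contradicts Proposition~\ref{prop C}.
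\end{proof}

\subsection{Hopping weights from the Macdonald operator}

We prove Proposition~\ref{prop A} by putting weights on the edges for which enough eigenvalues are non-zero. The weights and their spectrum are those of the compactified Ruijsenaars--Schneider model of van Diejen and Vinet \cite{DV}. We derive what we need. The case $m=1$ is trivial, so let $m\ge2$.

Reversing the coordinates, the vertex set is $\mathcal V=\{\nu\in\Z^m:\nu_1\ge\dots\ge\nu_m\ge\nu_1-n\}$. Write $|\nu|=\sum_j\nu_j$. Let $Y$ be the finite quotient of the graph by the translation $(1,\dots,1)$. The set $\mathcal V_0=\{\kappa\in\mathcal V:0\le|\kappa|<m\}$ represents its vertices.

Macdonald's operator is
\[
\mathcal D=\sum_{i=1}^mA_i(z)\,T_i\;,\qquad A_i(z)=\prod_{j\neq i}\frac{\tau z_i-z_j}{z_i-z_j}\;,
\]
where $T_i$ multiplies $z_i$ by $q$. Let $f_\kappa$ be the monomial symmetric Laurent polynomial with exponent $\kappa$. By \cite[VI.3--4]{M}, $\mathcal Df_\kappa$ equals $E_\kappa f_\kappa$ plus a combination of the $f_{\kappa'}$ with $\kappa'$ lower than $\kappa$ in dominance order, where
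\[
E_\kappa=\sum_{j=1}^mq^{\kappa_j}\tau^{m-j}\;.
\]
If $\kappa\in\mathcal V_0$, all these $\kappa'$ are in $\mathcal V_0$.

Choose $q=\rme^{2\rmi\pi\alpha}$ and $\tau=\rme^{2\rmi\pi\beta}$ with $\alpha,\beta>0$ and $n\alpha+m\beta=1$. Real powers of $q$ are defined through $\alpha$. Set $z_j(\nu)=q^{\nu_j}\tau^{m-j}$. These $m$ numbers are distinct for $\nu\in\mathcal V$.

Let $e_i$ be the unit vectors. If $\nu+e_i\notin\mathcal V$, then $A_i(z(\nu))=0$. Indeed, $\nu_{i-1}=\nu_i$ gives $\tau z_i=z_{i-1}$, and $\nu_1-\nu_m=n$ gives $\tau z_1=z_m$. Hence
\[
(\mathcal U\psi)(\nu)=\sum_iA_i(z(\nu))\,\psi(\nu+e_i)
\]
defines a weighted adjacency matrix of $Y$. The functions $\psi_\kappa(\nu)=q^{-|\kappa||\nu|/m}f_\kappa(z(\nu))$, $\kappa\in\mathcal V_0$, are well defined on $Y$. The matrix $\mathcal U$ acts on them triangularly, with diagonal entries $q^{-|\kappa|/m}E_\kappa$.

\paragraph{The $\psi_\kappa$ form a basis for generic $\alpha$.}
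By analyticity, it is enough to check independence at $\alpha=\beta=1/L$. There $z_j=q^{p_j}$ with $p_j=\nu_j+m-j$, and every set of $m$ distinct $L$-th roots of unity occurs.

Suppose $\sum_\kappa c_\kappa\psi_\kappa=0$, and put $f^{(r)}=\sum_{|\kappa|=r}c_\kappa f_\kappa$ for $0\le r<m$. Replacing $p$ by $(p_m+L,p_1,\dots,p_{m-1})$ keeps the set of the $z_j$ and multiplies $q^{-r|\nu|/m}$ by $\rme^{-2\rmi\pi r/m}$. So each $f^{(r)}$ vanishes separately on all these sets.

The product of $f^{(r)}$ with the Vandermonde determinant then vanishes on all $m$-tuples of $L$-th roots of unity. This product is a combination of the determinants $\det(z_i^{\kappa_j+m-j})$ with $\kappa\in\mathcal V$ and $|\kappa|=r$. The exponents $\kappa_j+m-j$ are distinct modulo $L$, and their residues together with $r$ determine $\kappa$. By independence of characters, $f^{(r)}=0$.

\paragraph{Non-zero eigenvalues.}
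Extend $\kappa$ by $\kappa_{j+m}=\kappa_j-n$, so that $h_j=\kappa_j+nj/m$ has period $m$. Then
\[
E_\kappa=\tau^m\sum_{j=1}^m\rme^{-2\rmi\pi j/m}\,\rme^{2\rmi\pi\alpha h_j}\;.
\]
Suppose that this vanishes for all $\alpha$. Then the sum of $\rme^{-2\rmi\pi j/m}$ vanishes on each set where $h_j$ takes a given value. Put $e=\gcd(n,m)$. The equality $h_j=h_{j'}$ forces $j\equiv j'$ modulo $m/e$. Each such sum is thus, up to a phase, a sum of distinct $e$-th roots of unity.

For $e=1$ the sum cannot vanish. For $e$ a power of a prime $p$, the minimal polynomial of a primitive $e$-th root is $\sum_{i<p}y^{ie/p}$. A vanishing sum of distinct $e$-th roots is therefore invariant under multiplication by the $p$-th roots of unity (see also \cite{LL}). So $h_{j+m/p}=h_j$, and the cyclic sequence of gaps $\kappa_j-\kappa_{j+1}$ has a non-trivial rotation symmetry.

The elements of $\mathcal V_0$ correspond to the sequences of $m$ non-negative gaps with sum $n$. By M\"obius inversion, $m\Lambda(n,m)$ of them have no rotation symmetry. For generic $\alpha$, the matrix $\mathcal U$ has thus $K\ge m\Lambda$ non-zero eigenvalues, counted with multiplicity.

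Some principal minor of $\mathcal U$ of size $K$ is then non-zero, so $K$ vertices of $Y$ are covered by disjoint cycles. These cycles have $K/m$ vertices for each value of $|\nu|$ modulo $m$. They lift to $K/m$ disjoint doubly infinite paths. Hence $F\ge\Lambda$, which proves Proposition~\ref{prop A}.

\subsection{Recursion on the number of particles}

From now on, vertices are multisets $C$ on $\Z/n\Z$. We write $C_i$ for the number of particles at site $i$, and $\delta_i$ for a single particle at $i$.

Each vertex satisfies $C_i\ge k$ for exactly $m$ pairs $(i,k)$ with $k\ge1$. This is the combinatorial form of Newton's identity between complete symmetric functions and power sums. For $k<m$, the vertices with $C_i\ge k$ form a copy of $\mathcal G(n,m-k)$, and a cut of $\mathcal G(n,m)$ restricts to a cut of this copy. Summing over $(i,k)$ gives
\begin{equation}\label{recursion}
m\,F(n,m)\ge n\sum_{j=1}^{m-1}F(n,j)\;.
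\end{equation}

Under the assumptions of Proposition~\ref{prop B}, every square-free divisor of $n$ divides $m$. Formula (\ref{Lambda nm}) gives $\Lambda(n,0)=0$, and $\sum_{b<B}D(a,b)=(B/a)\,D(a,B)$. Therefore
\[
n\sum_{j=0}^{m-1}\Lambda(n,j)=\sum_{d|n}\mu(d)\sum_{b<m/d}D(n/d,b)=\frac mn\sum_{d|n}\mu(d)\,D(n/d,m/d)=m\,\Lambda(n,m)\;,
\]
where the sums run over square-free $d$. With (\ref{recursion}), this proves Proposition~\ref{prop B}.

\subsection{Expansion between consecutive levels}

We now prove Proposition~\ref{prop C}. The plan is to show that a set filling at most about half of a level has at least as many successors as elements. Throughout, $n\ge42$ is fixed and $D_j=D(n,j)$.

\subsubsection{Notations}

A vertex $C$ has $k(C)$ outgoing and $k(C)$ incoming edges, with $k(C)$ its number of occupied sites. An edge from $V_s$ to $V_{s+1}$ is determined by the multiset $u$ of the $m-1$ particles that do not move. Every $u$ occurs exactly once, and we call $\varphi(u)\in V_s$ the start of this edge.

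For $S\subset V_s$, let $S^+$ and $S^-$ be its sets of successors and predecessors. The reflection $i\to-i$ reverses all edges, so any statement on $S^+$ also holds for $S^-$. The proportion of edges that start in $S$ is
\[
\rho(S)=\frac1{D_{m-1}}\sum_{C\in S}k(C)\;.
\]
An edge is \emph{crossing} if it goes from $V_s\setminus S$ to $S^+$. We call $c(S)$ the number of crossing edges.

For $0\le j\le m$, let $S_{i,j}$ be the set of multisets $C$ of $j$ particles such that $C+(m-j)\delta_i\in S$. It lies in one level of $\mathcal G(n,j)$. A crossing edge $u$ for $S_{i,j}$ gives the crossing edge $u+(m-j)\delta_i$ for $S$.

\subsubsection{Two inequalities}

Count each vertex of $S$ and of $S^+$ once for each pair $(i,k)$ with $C_i\ge k\ge1$. The pairs with $k=1$ count the edges leaving $S$ and the edges entering $S^+$, whose numbers differ by $c(S)$. For $k\ge2$, adding $k\delta_i$ maps $S_{i,m-k}^+$ into $S^+$. With the convention $S_{i,0}^+=\emptyset$, we obtain
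\begin{equation}\label{Newton}
m\,(|S^+|-|S|)\ge c(S)-\sum_{i}\sum_{j=0}^{m-2}\big(|S_{i,j}|-|S_{i,j}^+|\big)\;.
\end{equation}

The second inequality bounds $c(S)$ from below.

\begin{lemma}\label{lem boundary}
Let $m\ge2$. For every site $i$,
\[
c(S)\ge\frac{D_{m-2}}{m-1}\,\big(\rho(S_{i,m-1})-\rho(S)\big)\;.
\]
Moreover, $c(S)\ge1$ if $S_{i,2}$ is neither empty nor a whole level.
\end{lemma}

\begin{proof}
For a multiset $w$ of $m-2$ particles, call \emph{block} the set of the $n$ edges $w+\delta_a$. Their starts are $w+\delta_a+\delta_{b-a}$, for some $b$ depending on $w$. Call the block \emph{mixed} if some but not all of these starts are in $S$.

In a mixed block, there is an $a$ with $\varphi(w+\delta_a)\in S$ and $\varphi(w+\delta_{a-1})\notin S$. These two vertices have the common successor $w+\delta_a+\delta_{b-a+1}$. So the edge $w+\delta_{b-a+1}$ of the block is crossing. The second claim is the case $w=(m-2)\delta_i$.

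Now draw $w$ uniformly, and then draw $a$ with probability $(w_a+1)/(n+m-2)$, as in P\'olya's urn. The multiset $w+\delta_a$ is uniform, so $\varphi(w+\delta_a)\in S$ with probability $\rho(S)$. On the other hand, $\varphi(w+\delta_i)\in S$ with probability $\rho(S_{i,m-1})$. The two events can differ only on a mixed block. There are thus at least $D_{m-2}\,(\rho(S_{i,m-1})-\rho(S))$ mixed blocks. Finally, each edge lies in at most $m-1$ blocks.
\end{proof}

\subsubsection{Choice of thresholds}

By (\ref{levels}), the largest difference between the sizes of two levels of $\mathcal G(n,j)$ is
\[
\epsilon_j=\sum_{r|\gcd(n,j),\ r>1}\Lambda(n/r,j/r)\;.
\]
Put $R_j=\epsilon_2+\dots+\epsilon_j$ and $R_1=0$.

\begin{lemma}\label{lem numbers}
There are numbers $\gamma_j>0$, $2\le j\le n-1$, with $\sum_j\gamma_j<0.4$ and
\begin{equation}\label{gamma}
\gamma_j\,D_{j-1}\ge j\,\max\{nR_{j-1},\,(j+1)R_j\}\;.
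\end{equation}
\end{lemma}

\begin{proof}
Since $\epsilon_2,\epsilon_3\le1$, we can take $\gamma_2=6/n$ and $\gamma_3=6/(n+1)$.

In general $\Lambda(a,b)\le D(a,b)/a$, and the right side is non-decreasing in $a$. Put $B=\lfloor j/2\rfloor$ and $G_B=D(n/2+2,B)$. Using $\sum_{b\le B}D(a,b)=D(a+1,B)$ twice, we find
\begin{equation}\label{eps}
\epsilon_j\le\frac2n\,D(n/2+1,B)\;,\qquad R_j\le\frac4n\,G_B\;.
\end{equation}
For $j\ge4$, condition (\ref{gamma}) is then satisfied by
\[
\gamma_j=\frac{4j\,G_B}{D_{j-1}}\quad(j\text{ odd})\;,\qquad
\gamma_j=\frac{4j(j+1)\,G_B}{n\,D_{j-1}}\quad(j\text{ even})\;.
\]
Here we used $j+1\le n$ for odd $j$, and $G_{B-1}=G_B\,j/(n+j+2)$ for even $j$. In particular
\[
\gamma_4+\gamma_5=\frac{60\,(n+4)(n+6)}{n(n+1)(n+2)}\Big(\frac1n+\frac1{n+3}\Big)<0.077\;,
\]
since this decreases with $n$ and the bound holds at $n=42$. For $4\le j\le n-3$, the definition gives
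\[
\frac{\gamma_{j+2}}{\gamma_j}\le\frac{(j+3)(n+j+4)}{(n+j-1)(n+j)}\;.
\]
For $j=4,5$ this ratio is at most $\frac{8\cdot51}{46\cdot47}<0.19$. For $j\ge6$ it is at most $\frac{42}{80}\cdot\frac{52}{48}<0.6$. Hence
\[
\sum_j\gamma_j<\frac6{42}+\frac6{43}+0.077\,\Big(1+\frac{0.19}{0.4}\Big)<0.4\;.\qedhere
\]
\end{proof}

Define $\theta_2=1$ and $\theta_{j+1}=\theta_j-\gamma_j$. Then $\theta_j>0.6$ for $2\le j\le n$.

\subsubsection{Sets below the threshold}

\begin{lemma}\label{lem Hall}
Let $2\le m\le n$, and let $S$ lie in a level of $\mathcal G(n,m)$. If $\rho(S)<\theta_m$, then $|S^+|\ge|S|$. In all cases, $|S|-|S^+|\le\epsilon_m$.
\end{lemma}

\begin{proof}
The second claim follows from the first one for the same $m$. Indeed, suppose $\rho(S)\ge\theta_m$ and put $T=V_{s+1}\setminus S^+$. No edge joins $S$ to $T$, so $\rho(T)\le1-\rho(S)<\theta_m$. Hence $|T|\le|T^-|\le|V_s|-|S|$, which gives $|S|-|S^+|\le|V_s|-|V_{s+1}|\le\epsilon_m$.

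We prove the first claim by induction on $m$. As $|S^+|-|S|$ is an integer, it is enough to show that the right side of (\ref{Newton}) exceeds $-m$.

Let $I$ be the set of sites $i$ such that $\rho(S_{i,j})\ge\theta_j$ for some $j$ with $2\le j\le m-1$. For $i\in I$, let $j_i$ be the largest such $j$. The terms of the double sum in (\ref{Newton}) are bounded as follows.
\begin{itemize}
\item The terms $j=0$ count the vertices $m\delta_i$ in $S$. There are at most $\gcd(n,m)\le m$ of them.
\item The terms $j=1$ vanish, since $\mathcal G(n,1)$ is a single path.
\item By induction, a term with $j\ge2$ is at most $\epsilon_j$. It is at most $0$ unless $i\in I$ and $j\le j_i$.
\end{itemize}

Suppose first that $I$ is empty. If $S$ contains no vertex $m\delta_i$, the right side of (\ref{Newton}) is non-negative. If $m\delta_i\in S$, then $S_{i,2}$ is non-empty and $\rho(S_{i,2})<\theta_2=1$. So $c(S)\ge1$ by Lemma~\ref{lem boundary}, and the right side is at least $1-m$.

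Suppose now that $I$ is not empty. It is enough to prove
\begin{equation}\label{goal}
c(S)>\sum_{i\in I}R_{\min(j_i,\,m-2)}\;.
\end{equation}
Let $i\in I$ and $j=j_i$. Then $\rho(S_{i,j+1})<\theta_{j+1}$, by maximality of $j$ or because $S_{i,m}=S$. So $\rho(S_{i,j})-\rho(S_{i,j+1})>\gamma_j$. Lemma~\ref{lem boundary} applied to $S_{i,j+1}$, together with (\ref{gamma}), gives
\begin{equation}\label{local}
c(S_{i,j+1})>\max\{nR_{j-1},\,(j+1)R_j\}\;.
\end{equation}

If $j_i=m-1$ for some $i$, this says $c(S)>nR_{m-2}$, which implies (\ref{goal}).

Otherwise $j_i\le m-2$ for all $i\in I$. The edges counted in (\ref{local}) give crossing edges $u$ for $S$ with
\[
u_i\ge m-j_i-1\ge\frac{m-1}{j_i+1}\;.
\]
Since $u$ has $m-1$ particles, the sum of $1/(j_i+1)$ over the sites $i$ for which $u$ is counted is at most one. Therefore
\[
c(S)\ge\sum_{i\in I}\frac{c(S_{i,j_i+1})}{j_i+1}>\sum_{i\in I}R_{j_i}\;,
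\]
which is (\ref{goal}).
\end{proof}

\subsubsection{From expansion to cuts}

Let now $30\le m\le n$ and $\Lambda=\Lambda(n,m)$. We first show that
\begin{equation}\label{half}
S\subset V_s,\quad|S|\le\frac{\Lambda+1}2\qquad\Longrightarrow\qquad|S^\pm|\ge|S|\;.
\end{equation}
By Lemma~\ref{lem Hall}, it is enough to check that $\rho(S)<0.6$.

For $j\le n$ one has $D_j/D_{j-1}=(n+j-1)/j>1.9$. By (\ref{eps}),
\[
\frac{n\epsilon_m}{D_m}\le\frac{2D_{\lfloor m/2\rfloor}}{D_m}<2\times1.9^{-15}<10^{-3}\;.
\]
The average size of a level is $D_m/n$. So $|V_s|\le1.001\,D_m/n$ and $\Lambda\ge0.999\,D_m/n>10^4$.

A vertex of $V_s$ with an ordered pair of distinct occupied sites is determined by the first site and the $m-2$ other particles. Hence $\sum_{C\in V_s}k(C)^2\le nD_{m-2}+D_{m-1}$. It follows that
\[
\frac{|V_s|}{D_{m-1}^2}\sum_{C\in V_s}k(C)^2\le1.001\,\frac{n+m-1}{n+m-2}\,\frac{nm+m-2}{nm}\le1.001\cdot\frac{71}{70}\cdot\frac{43}{42}<1.0395\;.
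\]
The weights $k(C)/D_{m-1}$ sum to one on $V_s$. By the Cauchy--Schwarz inequality,
\[
\rho(S)\le\frac{|S|}{|V_s|}+\frac12\sum_{C\in V_s}\Big|\frac{k(C)}{D_{m-1}}-\frac1{|V_s|}\Big|<0.5001+\frac{\sqrt{0.0395}}2<0.6\;.
\]
This proves (\ref{half}).

Suppose finally that $Z$ is a cut with $|Z|\le\Lambda-1$, and write $Z_s=Z\cap V_s$. Choose a level $s_0$ such that at most half of $Z$ lies strictly below it and at most half lies strictly above it.

Let $U_s$ be the set of vertices of $V_s$ that cannot be reached from level $-\infty$ by a path avoiding $Z$. It contains $Z_s$, and it is empty for low $s$. All predecessors of $U_{s+1}\setminus Z$ lie in $U_s$. If $|U_s|\le(\Lambda-1)/2$, then $|U_{s+1}\setminus Z|\le|U_s|$, since otherwise a subset of size $|U_s|+1$ would violate (\ref{half}). By induction on $s$,
\[
|U_{s_0}\setminus Z|\le\sum_{s<s_0}|Z_s|\;.
\]
In the same way, at most $\sum_{s>s_0}|Z_s|$ vertices of $V_{s_0}\setminus Z$ have no path to level $+\infty$ avoiding $Z$.

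Since $Z$ is a cut, every vertex of $V_{s_0}\setminus Z$ is of one of these two kinds. So $|V_{s_0}|\le|Z|<\Lambda$, which contradicts (\ref{levels}). This proves Proposition~\ref{prop C} and completes the proof of Theorem~\ref{thm degree}.

\subsection{Genus}

Since $|\sigma|=L\,\delta(\sigma)$, the polygon $\mathcal P$ is the convex hull of $(0,0)$, $(|\Omega|,0)$, $(|\Omega|-L\Lambda,\Lambda)$ and $(0,\Lambda)$. For generic rates, Theorem~\ref{thm general} then gives
\begin{equation}\label{genus uni}
\mathrm g=(\Lambda-1)\Big(\binom LN-\frac{L\Lambda}2-1\Big)\;,\qquad X=\Lambda\Big(2\binom LN-L\Lambda-1\Big)\;.
\end{equation}
The genus is the one predicted in \cite{P1}.

Theorem~\ref{thm degree} also shows that disjoint cycles can cover all the states if and only if $L$ and $N$ are co-prime. It is suggested in \cite{P1} that a single Hamiltonian cycle exists in that case. This stronger statement fails for $N=2$ and odd $L\ge7$. Each state $\{x,x+1\}$ has a unique predecessor and a unique successor, and these forced hops close into a cycle of length $2L<\binom L2$.

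\section{Current for the bidirectional exclusion process}
\label{sec bi}

In this section, $L\ge3$ and particles may also hop backward. A hop from site $1$ to site $L$ has increment $-1$. We show that backward hops do not increase the degree.

\subsection{Degree of the characteristic polynomial}

A packing $\sigma$ enters each class as often as it leaves it. The net number of its hops from class $s$ to class $s+1$ is thus independent of $s$. The sum of these $L$ numbers is the total displacement $L\,\delta(\sigma)$, so each of them equals $\delta(\sigma)$.

Hence $\sigma$ covers at least $|\delta(\sigma)|$ states in each class. This gives $|\sigma|\ge L\,|\delta(\sigma)|$ and, by (\ref{levels}), $|\delta(\sigma)|\le\Lambda$. Both bounds are attained by the packing of Theorem~\ref{thm degree} and by its reverse. Therefore $d_\pm=\pm\Lambda$, as conjectured in \cite{P1}.

\subsection{Genus}

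The polygon $\mathcal P$ is the union of the unidirectional polygon and its mirror image in the horizontal axis. For generic rates, Theorem~\ref{thm general} gives
\begin{equation}\label{genus bi}
\mathrm g=(2\Lambda-1)\Big(\binom LN-1\Big)-L\Lambda(\Lambda-1)\;,\qquad X=2\Lambda\Big(2\binom LN-L\Lambda-1\Big)\;.
\end{equation}

\section{Conclusion}

For generic rates, we have determined the connectivity, the genus and the ramification of the Riemann surface in the contour integral (\ref{contour}), for every integer counting process with $d_+>d_-$. All of these depend only on the polygon (\ref{polygon}). For exclusion processes on a ring, we have proved the conjectured degree (\ref{Lambda}) for all $L$ and $N$, and obtained the formulas (\ref{genus uni}) and (\ref{genus bi}).

These results do not cover special rates, for which the curve can be singular. In particular, we have not addressed the conjectures of \cite{P1} on the integrable asymmetric exclusion process. Our proof of Theorem~\ref{thm degree} is also not constructive. It would be interesting to find an explicit maximal packing, with its states of each class in bijection with aperiodic necklaces.

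\begin{thebibliography}{99}
\bibitem{P1} S. Prolhac, Riemann surfaces for integer counting processes, arXiv:2206.01698.
\bibitem{P2} S. Prolhac, Probability of a single current, arXiv:2308.11693.
\bibitem{P3} S. Prolhac, Riemann surface for TASEP with periodic boundaries, arXiv:2006.15096.
\bibitem{IM} S. Iwao and K. Motegi, Bethe roots for periodic TASEP and algebraic curve, arXiv:2504.19690.
\bibitem{FL} M. Faust and W. Liu, Generic irreducibility of Bloch varieties for periodic graph operators, arXiv:2605.01212.
\bibitem{KS} A. Kuznetsov and M. Smirnov, On residual categories for Grassmannians, arXiv:1802.08097.
\bibitem{BMW} D. Bath, M. Musta\c t\u a and U. Walther, Singularities of square-free polynomials, arXiv:2412.11309.
\bibitem{K} A. G. Khovanskii, Newton polyhedra and the genus of complete intersections, Funct. Anal. Appl. 12 (1978) 38.
\bibitem{F} S. Friedland, Inverse eigenvalue problems, Linear Algebra Appl. 17 (1977) 15.
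\bibitem{S} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer (2003).
\bibitem{DV} J. F. van Diejen and L. Vinet, The quantum dynamics of the compactified trigonometric Ruijsenaars--Schneider model, Commun. Math. Phys. 197 (1998) 33.
\bibitem{M} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press (1995).
\bibitem{LL} T. Y. Lam and K. H. Leung, On vanishing sums of roots of unity, J. Algebra 224 (2000) 91.
\end{thebibliography}

\end{document}
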